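\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HS}{\mathfrak{S}_2}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title[Uniqueness for the Bogoliubov-de Gennes equations]{Uniqueness for the Bogoliubov-de Gennes equations\\ and applications to inhomogeneous superconductors}
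\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the BCS free energy of a confined, time-reversal invariant Fermi system has exactly one minimizer up to a constant phase, when the sample is connected and the attraction is of positive type. There is no restriction on the shape of the sample, the size of the external potential, the temperature or the strength of the coupling. We also prove that the Bogoliubov-de Gennes equations have at most one solution whose pair wave function is a nonzero positive operator, and that such a solution is the minimizer. The proof uses a hidden convexity property in the square of the gap operator. It follows that no spatial symmetry is broken and that no first order transition occurs.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

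\section{Introduction}

\subsection{The Bogoliubov-de Gennes equations}

Let $\Omega\subset\R^d$ be an open connected set and let
\[
h=-\nabla^2+U(x)-\mu
\]
be a confining Schr\"odinger operator on $L^2(\Omega)$. In the theory of Bardeen, Cooper and Schrieffer \cite{BCS}, a system of fermions in $\Omega$ is described by a block operator
\begin{equation}
\label{state}
\Gamma=\begin{pmatrix}\gamma_1&\alpha\\ \alpha^*&1-\gamma_2\end{pmatrix},\qquad 0\le\Gamma\le 1.
\end{equation}
The operators $\gamma_1,\gamma_2$ are the density matrices of the two spin species, and the kernel $\alpha(x,y)$ is the {\it pair wave function}. The equilibrium states at temperature $T\ge 0$ are the minimizers of the {\it BCS functional}
\begin{equation}
\label{BCS}
\cF(\Gamma)=\Tr\big[h\,(\gamma_1+\gamma_2)\big]-T\,S(\Gamma)-\iint_{\Omega\times\Omega}V(x,y)\,|\alpha(x,y)|^2\,dx\,dy,
\end{equation}
where $S$ is the entropy and $V$ is the attraction between particles. They solve the {\it Bogoliubov-de Gennes equations}
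\begin{equation}
\label{BdG}
\Gamma=\frac{1}{1+e^{H_\Delta/T}},\qquad H_\Delta=\begin{pmatrix}h&-\Delta\\-\Delta^*&-h\end{pmatrix},\qquad \Delta(x,y)=V(x,y)\,\alpha(x,y).
\end{equation}
This is the standard model for superconductors with boundaries, impurities or interfaces, and for trapped Fermi gases. The physics is discussed in \cite{dG} and the mathematics in \cite{HS16}.

Multiplying $\alpha$ by a constant phase does not change $\cF$. The question we address is whether this is the only source of non-uniqueness for equilibrium states. The functional is not convex, and for a general $V$ the answer is negative: Deuchert, Geisinger, Hainzl and Loss \cite[Theorem 1]{DGHL} find two distinct circles of minimizers in a planar periodic setting. We will work with attractions of {\it positive type}, i.e. $V$ is a positive definite kernel. For $V=V(x-y)$ this is the condition $\widehat V\ge 0$, under which uniqueness is known for homogeneous systems.

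\subsection{Main results}

We call a solution of \eqref{BdG} {\it positive} if $\alpha\neq 0$ and $\alpha\ge 0$ as an operator. The kernel $\alpha(x,y)$ is then still allowed to change sign. Our main result is Theorem \ref{thm:main}. It states that for an attraction of positive type and for every $T\ge 0$, one of the following alternatives holds:
\begin{itemize}
\item there is no positive solution, and the normal state $\alpha=0$ is the only minimizer of $\cF$;
\vskip.1cm
\item there is exactly one positive solution $(\gamma_*,\alpha_*)$, and the minimizers of $\cF$ are precisely
\[
\begin{pmatrix}\gamma_*&e^{i\vartheta}\,\alpha_*\\ e^{-i\vartheta}\,\alpha_*&1-\gamma_*\end{pmatrix},\qquad \vartheta\in\R.
\]
\end{itemize}
No parameter is assumed to be small. The theorem is proved in an abstract setting, which contains rough bounded sets, traps, crystals and disordered potentials. It covers bounded, Yukawa and Coulomb attractions, junctions in which the attraction vanishes on part of the sample, and on-site attraction on any finite connected graph, at any filling (Proposition \ref{prop:examples}).

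The proof has three ingredients. The first is that the pressure of $H_\Delta$, which is a convex function of $\Delta$, is a {\it concave} function of $\Delta^2$ for $\Delta\ge0$, and remains so after any congruence (Theorem \ref{thm:hc}). A suitable congruence makes this compatible with the concavity of the interaction in $\alpha^2$, and we obtain a noncommutative Picone inequality. The second is an argument of Perron-Frobenius type on two copies of the system, which gives uniqueness of positive solutions (Theorem \ref{thm:positive}). The third is a comparison principle, by which $\alpha_*$ dominates the pair wave function of every minimizer (Theorem \ref{thm:comparison}).

As applications, we obtain that:
\begin{itemize}
\item minimizers are spin singlets, are real up to a constant phase, and have all the spatial symmetries of the problem (Corollary \ref{cor:symmetry} and Remark \ref{rem:standard});
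\vskip.1cm
\item the equilibrium state depends continuously on the temperature, the chemical potential and the coupling constant (Corollary \ref{cor:continuity});
\vskip.1cm
\item uniqueness persists when the mean number of particles is prescribed (Corollary \ref{cor:canonical}).
\end{itemize}

\subsection{Some comments}

For translation invariant states all the operators in \eqref{BdG} commute, and one is left with the scalar gap equation, see \cite{HHSS} and the references therein. In that setting, with $\widehat V\ge0$, uniqueness of the minimizer is due to Hainzl and Seiringer \cite{HS08} for $T=0$. For positive temperatures we refer to Henheik and Lauritsen \cite[Proposition 1.4]{HL}. Without external fields, the translation invariant minimizer also minimizes among periodic states, see \cite{FHSS,HS16,DGHL}. Very recently, Rens \cite{Re} used a scalar hidden convexity to prove uniqueness in the homogeneous Eliashberg theory.

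With external fields or boundaries, most rigorous results concern the vicinity of the critical temperature for weak and slowly varying fields \cite{FHSS,FHO}, or the linearization at the normal state \cite{HRS,RS}. The only non-perturbative uniqueness theorem we know of is that of Bach, Lieb and Solovej \cite[Theorem 3.12]{BLS}, for the generalized Hartree-Fock theory of the half-filled Hubbard model on a finite graph. Their functional also contains the direct term, so their theorem and ours do not contain each other. As far as we know, uniqueness for \eqref{BCS} was open even for a Gaussian attraction in a Dirichlet box. In physics, positivity of the gap operator has been derived from linearized equations, see for example \cite{Sc}, and it is the hypothesis of the no-go theorem for topological superconductivity in \cite{HBFO}.
\vskip.2cm\noindent
The scalar arguments do not carry over to operators. For instance, the map $\Delta\mapsto\alpha$ in \eqref{BdG} does not preserve the operator order: for $h=0$ it is $\frac12\tanh(\Delta/2T)$, which is not operator monotone.

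Several of our tools have well-known ancestors. Convexity in the square of the unknown goes back to Benguria, see \cite{BBL}. For scalar elliptic equations, its relation with Picone inequalities is studied in \cite{BF}, and the tangent argument showing that positive solutions are minimizers can be found in \cite[Section 3]{BPZ}. Theorem \ref{thm:hc} belongs to the family of trace concavity results of Epstein \cite{Ep} and Hiai \cite{Hi}. We deduce it from the Wigner-Yanase-Lieb theorem \cite{WY,Li73}, which was applied to exchange energies in \cite{FLSS}. Proposition \ref{prop:RP} is a quasi-free form of Lieb's spin reflection positivity \cite{Li89}. Section \ref{sec:4} borrows from the Perron-Frobenius theory of positive maps \cite{EH}.
\vskip.2cm\noindent
Let us also state the limits of the result. The same operator $h$ appears in both diagonal entries of $H_\Delta$. This expresses time-reversal invariance and excludes magnetic fields. As is customary in BCS theory, the direct and exchange energies are not included in \eqref{BCS}. Finally, we make no claim about solutions of \eqref{BdG} which are neither positive nor minimizing.

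\subsection{Plan of the paper}
Section \ref{sec:2} fixes the assumptions and gives the variational and resolvent descriptions of solutions. Section \ref{sec:3} is devoted to the pressure: reflection positivity, hidden convexity and the Picone inequality. Positive solutions are studied in Section \ref{sec:4}. The comparison principle and the main theorem are proved in Section \ref{sec:5}, and the applications in Section \ref{sec:6}. Two appendices contain an inequality for determinants and the verification of our assumptions in the concrete models.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}

Let $\cH$ be a separable complex Hilbert space, with scalar product linear in the second variable. We write $\HS$ for the Hilbert-Schmidt class, with $\langle X,Y\rangle=\Tr(X^*Y)$ and norm $\|\cdot\|_2$. For Schatten classes and Fredholm determinants we refer to \cite{Si}.

We identify $\cH\oplus\cH$ with $\cH\otimes\C^2$, and an operator $X$ on $\cH$ with $X\otimes 1$. The Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ act on the second factor. For a block operator $A$ we set $\tau(A)=A_{11}+A_{22}$.

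Given $X,X_1,X_2\in\HS$, we write
\[
X\prec(X_1,X_2)\qquad\mbox{ if }\qquad\begin{pmatrix}X_1&X\\X^*&X_2\end{pmatrix}\ge 0.
\]
As is well known, this holds if and only if $X_1,X_2\ge0$ and $X=X_1^{1/2}\,W\,X_2^{1/2}$ with $\|W\|\le1$. If $X\prec(X_1,X_2)$ and $Y\prec(Y_1,Y_2)$, then
\begin{equation}
\label{CS}
2\re\langle X,Y\rangle\le\langle X_1,Y_1\rangle+\langle X_2,Y_2\rangle.
\end{equation}
Indeed, we also have $-Y\prec(Y_1,Y_2)$, and the product of two non-negative operators has non-negative trace.

\subsection{The assumptions}

Throughout the paper, $T\ge0$ and we assume the following.
\begin{itemize}
\item[(A1)] The operator $h$ is self-adjoint on $\cH$ and $\Tr e^{-t\,h}<\infty$ for every $t>0$. We set $\Lambda=1+|h|$.
\vskip.1cm
\item[(A2)] We are given bounded self-adjoint operators $\{K_j\}_{j\in I}$, and countable sets $I_1\subset I_2\subset\dots$ with union $I$, such that each $\sum_{j\in I_k}K_j^2$ is bounded. For $X\in\HS$ we set
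\[
\cV_kX=\sum_{j\in I_k}K_j\,X\,K_j,\qquad \cV X=\lim_{k\to\infty}\cV_kX,
\]
whenever the limit exists in $\HS$. We require that it exists if $\Lambda^{1/2}X\in\HS$, and that in this case $\|\cV X\|_2\le\kappa\,\|\Lambda^{1/2}X\|_2$, for a constant $\kappa$.
\vskip.1cm
\item[(A3)] The $K_j$ are not all zero, and the only closed subspaces which reduce $h$ and every $K_j$ are $\{0\}$ and $\cH$.
\end{itemize}
By the Cauchy-Schwarz inequality, each $\cV_k$ is bounded and self-adjoint on $\HS$. Thus $\cV$ is symmetric on its domain. Both $\cV_k$ and $\cV$ commute with taking adjoints and preserve the relation $\prec$. If $\sum_{j\in I}K_j^2$ is bounded, the last requirement in (A2) is automatic. In \eqref{BCS} the $K_j$ are multiplications by real functions $k_j$, and $V(x,y)=\sum_jk_j(x)\,k_j(y)$.

Assumption (A3) expresses that the sample is connected. It cannot be dropped, since two decoupled superconductors have independent phases. By Schur's Lemma, it implies that a bounded operator commuting with $h$ and every $K_j$ is a scalar. It will not be used before Proposition \ref{prop:injective}.

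\subsection{States and solutions}

\begin{defn}
A {\it state} is an operator $\Gamma$ as in \eqref{state} such that
\[
\cE(\Gamma):=\Tr\big[\Lambda^{1/2}(\gamma_1+\gamma_2)\Lambda^{1/2}\big]<\infty.
\]
We call $\alpha$ its {\it pairing}. With $s(x)=-x\log x-(1-x)\log(1-x)$, we define
\[
S(\Gamma)=\Tr s(\Gamma),\qquad N(\Gamma)=\Tr(\gamma_1+\gamma_2),\qquad v(\alpha)=\langle\alpha,\cV\alpha\rangle,
\]
\[
\cF_0(\Gamma)=\Tr\big[h\,(\gamma_1+\gamma_2)\big]-T\,S(\Gamma),\qquad \cF(\Gamma)=\cF_0(\Gamma)-v(\alpha).
\]
\end{defn}

From $\Gamma^2\le\Gamma$ we get
\begin{equation}
\label{alphagamma}
\gamma_1^2+\alpha\,\alpha^*\le\gamma_1,\qquad \gamma_2^2+\alpha^*\alpha\le\gamma_2.
\end{equation}
In particular $\|\Lambda^{1/2}\alpha\|_2^2\le\cE(\Gamma)$, so that $\cV\alpha$ is defined. Since $s$ is operator concave, $\cF_0$ is convex.

We fix an orthonormal basis $\{e_r\}$ of eigenvectors of $h$, with $\Lambda e_r=\lambda_re_r$. Let $\Pi_n$ be the projection onto the span $\cH_n$ of the first $n$ of them, with $\Pi_n=1$ if $n\ge\dim\cH$. The {\it truncation} $\Gamma^{(n)}$ of a state is obtained by replacing $\gamma_i$ and $\alpha$ with $\Pi_n\gamma_i\Pi_n$ and $\Pi_n\alpha\,\Pi_n$. Truncated states are the same as states of the problem on $\cH_n$ with data $h|_{\cH_n}$ and $\Pi_nK_j\Pi_n$, and the functionals agree. That problem satisfies (A1) and (A2).

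\begin{lemma}
\label{lem:compact}
The following facts hold:
\begin{enumerate}
\item[{\it (i)}] for every $t>0$ there is $C_t$ such that $N+S+|v|\le t\,\cE+C_t$. In particular, $\cF_0$ and $\cF$ are bounded from below by $\cE/2-C$;
\vskip.1cm
\item[{\it (ii)}] each set $\{\cE\le M\}$ is compact for the Hilbert-Schmidt distance. On this set $N$, $S$ and $v$ are continuous, while $\cF_0$ and $\cF$ are lower semicontinuous;
\vskip.1cm
\item[{\it (iii)}] for every state, $\cF_0(\Gamma^{(n)})\to\cF_0(\Gamma)$ and $\cF(\Gamma^{(n)})\to\cF(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We set $\eta_n=\|(1-\Pi_n)\Lambda^{-1}\|$, which tends to $0$. Then
\begin{equation}
\label{tail}
\Tr\big[(1-\Pi_n)(\gamma_1+\gamma_2)\big]\le\eta_n\,\cE(\Gamma),
\end{equation}
and so $N\le 2n+\eta_n\,\cE$. By (A2) and \eqref{alphagamma}, we have $|v|\le\kappa\,\sqrt{N\,\cE}$. We compute $S$ in the basis formed by the vectors $(e_r,0)$ and $(0,e_r)$. Jensen's inequality and the bound $s(x)=s(1-x)\le a\,x+e^{-a}$ give
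\begin{equation}
\label{tailS}
0\le\langle e_r,s(\Gamma)_{ii}\,e_r\rangle\le t\,\lambda_r\,\langle e_r,\gamma_i\,e_r\rangle+e^{-t\,\lambda_r},\qquad t>0,\ i=1,2.
\end{equation}
Since $\Lambda-h$ is the identity plus an operator of finite rank, point {\it (i)} follows.

By \eqref{alphagamma} and \eqref{tail}, we have $\|\Gamma-\Gamma^{(n)}\|_2\to0$ uniformly on $\{\cE\le M\}$. Moreover, $\cE$ is lower semicontinuous by Fatou's Lemma. This gives compactness. By \eqref{tail} and \eqref{tailS}, on this set $N$ and $S$ are uniformly convergent series of continuous functions. The continuity of $v$ follows from
\[
|v(\alpha)-v(\alpha')|\le\|\alpha-\alpha'\|_2\,\|\cV(\alpha+\alpha')\|_2.
\]
This proves {\it (ii)}. Finally, {\it (iii)} follows because $\cE(\Gamma^{(n)})$ increases to $\cE(\Gamma)$.
\end{proof}

For $\Delta\in\HS$, the operator $H_\Delta$ in \eqref{BdG} is self-adjoint with compact resolvent.

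\begin{defn}
A state $\Gamma$ is a {\it Gibbs state of} $H_\Delta$ if
\[
\Gamma=\big(1+e^{H_\Delta/T}\big)^{-1}\quad\mbox{ for }T>0,\qquad 1_{(-\infty,0)}(H_\Delta)\le\Gamma\le 1_{(-\infty,0]}(H_\Delta)\quad\mbox{ for }T=0.
\]
It is a {\it solution} if this holds with $\Delta=\cV\alpha$, which is then called its {\it gap}. A solution is {\it positive} if $\alpha\ge0$ and $\alpha\ne0$. The {\it pressure} is the function on $\HS$ given by
\begin{equation}
\label{pressure}
P(\Delta)=\max_\Gamma\Big\{2\re\langle\Delta,\alpha\rangle-\cF_0(\Gamma)\Big\}.
\end{equation}
\end{defn}

\begin{prop}[Existence]
\label{prop:existence}
The maximum in \eqref{pressure} is attained exactly at the Gibbs states of $H_\Delta$. The functional $\cF$ has a minimizer, and every minimizer is a solution. For every solution we have
\begin{equation}
\label{value}
\cF(\Gamma)=v(\alpha)-P(\Delta).
\end{equation}
\end{prop}

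\begin{proof}
Both extrema are attained by Lemma \ref{lem:compact}. Let $\Gamma$ be optimal in \eqref{pressure}. Take a unit vector $\phi$ with $H_\Delta\phi=E\,\phi$, let $Q$ be the projection onto $\phi$ and set $x_0=\langle\phi,\Gamma\phi\rangle$. For $x\in[0,1]$ we consider
\[
\Gamma_x=(1-Q)\,\Gamma\,(1-Q)+x\,Q.
\]
By \eqref{alphagamma}, both $\phi$ and $\Gamma\phi$ lie in the domain of $\Lambda^{1/2}$. Hence $\Gamma_x$ is a state. In passing from $\Gamma$ to $\Gamma_x$, the quantity $\Tr[h\,(\gamma_1+\gamma_2)]-2\re\langle\Delta,\alpha\rangle$ changes by $E\,(x-x_0)$. The operator $\Gamma_x$ is a compact perturbation of a projection, so it has an eigenbasis containing $\phi$. Jensen's inequality in this basis yields
\[
S(\Gamma_x)\ge S(\Gamma)-\langle\phi,s(\Gamma)\phi\rangle+s(x).
\]
By optimality, we get for every $x\in[0,1]$
\[
E\,x-T\,s(x)\ge E\,x_0-T\,\langle\phi,s(\Gamma)\phi\rangle\ge E\,x_0-T\,s(x_0).
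\]
If $T>0$, this gives $x_0=(1+e^{E/T})^{-1}$, and also $\Gamma\phi=x_0\,\phi$ by strict concavity of $s$. If $T=0$, it gives $\Gamma\phi=\phi$ for $E<0$ and $\Gamma\phi=0$ for $E>0$. Thus $\Gamma$ is a Gibbs state. Other Gibbs states exist only for $T=0$. They differ from $\Gamma$ only on $\ker H_\Delta$, so they give the same value.

Now let $\Gamma$ minimize $\cF$, let $\Delta=\cV\alpha$ and let $\Gamma'$ be any state. The convexity of $\cF_0$ gives, as $t\searrow0$,
\[
0\le\frac{\cF((1-t)\,\Gamma+t\,\Gamma')-\cF(\Gamma)}{t}\le\cF_0(\Gamma')-\cF_0(\Gamma)-2\re\langle\Delta,\alpha'-\alpha\rangle+O(t).
\]
Hence $\Gamma$ is optimal in \eqref{pressure}, i.e. it is a solution. For any solution we have $\cF_0(\Gamma)=2\,v(\alpha)-P(\Delta)$, which is \eqref{value}.
\end{proof}

\subsection{Matsubara frequencies}

We introduce the symmetric measure on $\R$
\[
\m=T\,\sum_{n\in\mathbb{Z}}\delta_{(2n+1)\pi T}\quad\mbox{ for }T>0,\qquad d\m=\frac{d\omega}{2\pi}\quad\mbox{ for }T=0.
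\]
We will use the classical formulas
\begin{equation}
\label{matsubara}
\frac12\tanh\frac{E}{2T}=\int\frac{E}{E^2+\omega^2}\,d\m,\qquad T\log\cosh\frac{E}{2T}=\int\log\frac{|E-i\omega|}{|\omega|}\,d\m.
\end{equation}
For $T=0$, the left-hand sides are to be read as $\frac12\,\mathrm{sgn}\,E$ and $\frac12\,|E|$.

\begin{rem}
\label{rem:blaschke}
If $\nu$ is a finite complex measure on $\R$ and $\int(E-i\omega)^{-1}d\nu(E)=0$ for $\m$-a.e. $\omega$, then $\nu=0$. Indeed, the Cauchy transform of $\nu$ is bounded and holomorphic on each half-plane $\{\pm\,\mathrm{Im}\,z>1\}$, and its zeros violate the Blaschke condition. Thus it vanishes on $\C\setminus\R$.
\end{rem}

For $\omega\neq0$ we set $G_\omega=(h-i\omega)^{-1}$. If $\Delta\ge0$, then $H_\Delta=h\,\sigma_3-\Delta\,\sigma_1$, and we write
\[
R_\omega=(H_\Delta-i\omega)^{-1},\qquad X_\omega=\Delta^{1/2}\,G_\omega\,\Delta^{1/2}.
\]
We often omit the index $\omega$. The resolvent identity for $H_\Delta$ and $H_0$ gives the following relations for the blocks of $R$:
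\begin{equation}
\label{blocks}
R_{12}=G\,\Delta\,R_{22},\qquad R_{22}=-G^*-G^*\Delta\,R_{12},\qquad R_{21}=-G^*\Delta\,R_{11}.
\end{equation}

\begin{lemma}
\label{lem:resolvent}
Let $\Delta\in\HS$ be non-negative, let $\alpha$ be the pairing of a Gibbs state of $H_\Delta$ and let $Q$ be the projection onto $\ker h\cap\ker\Delta$. Then $\ker H_\Delta=(\ran Q)\otimes\C^2$ and, in the sense of quadratic forms,
\begin{equation}
\label{rep}
\alpha=Q\,\alpha\,Q+\frac12\int\tau\big(R_\omega^*\,\Delta\,R_\omega\big)\,d\m.
\end{equation}
Moreover,
\begin{equation}
\label{pairing}
\langle\Delta,\alpha\rangle=\int\Tr\big[(1+X_\omega X_\omega^*)^{-1}X_\omega X_\omega^*\big]\,d\m.
\end{equation}
Finally, let $\Delta_1,\Delta_2\in\HS$ be non-negative, with $H_{\Delta_1}$ and $H_{\Delta_2}$ invertible. Denote by $\alpha_i$ and $R^{(i)}_\omega$ the corresponding pairings and resolvents. Then
\[
\cL_{il}\,Y:=\frac12\int\tau\big((R^{(i)}_\omega)^*\,Y\,R^{(l)}_\omega\big)\,d\m,\qquad i,l\in\{1,2\},
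\]
defines a bounded self-adjoint operator on $\HS$, and
\begin{equation}
\label{sum}
\cL_{il}(\Delta_i+\Delta_l)=\alpha_i+\alpha_l.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma_1$ and $\sigma_3$ anticommute, for any $\Delta_1,\Delta_2\ge0$ we have
\begin{equation}
\label{anti}
(H_{\Delta_1}+i\omega)\,\sigma_1+\sigma_1\,(H_{\Delta_2}-i\omega)=-(\Delta_1+\Delta_2).
\end{equation}
If $H_\Delta\Xi=0$, this gives $\langle\Xi,\Delta\,\Xi\rangle=0$. Hence $\Delta\,\Xi=0$ and $h\,\Xi=0$, which identifies the kernel.

We set $F_\omega=(R_\omega+R_{-\omega})/2=H_\Delta\,(H_\Delta^2+\omega^2)^{-1}$. By \eqref{matsubara}, a Gibbs state is equal to $\frac12-\int F_\omega\,d\m$ on $(\ker H_\Delta)^\perp$, while $F_\omega$ vanishes on $\ker H_\Delta$. Therefore
\begin{equation}
\label{alphaF}
\alpha=Q\,\alpha\,Q-\int(F_\omega)_{12}\,d\m.
\end{equation}
From $\sigma_2H_\Delta\sigma_2=-H_\Delta$ we get $F_{12}=F_{21}$, so that $\tau(\sigma_1F)=\tau(F\sigma_1)=2\,F_{12}$. We multiply \eqref{anti} by the two resolvents, and obtain
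\[
(R^{(1)}_\omega)^*\sigma_1+\sigma_1R^{(2)}_\omega=-(R^{(1)}_\omega)^*\,(\Delta_1+\Delta_2)\,R^{(2)}_\omega.
\]
We add the identities for $\omega$ and $-\omega$, recall that $R_\omega^*=R_{-\omega}$ and apply $\tau$. This gives
\[
-(F^{(1)}_\omega)_{12}-(F^{(2)}_\omega)_{12}=\frac14\,\sum_\pm\tau\big((R^{(1)}_{\pm\omega})^*\,(\Delta_1+\Delta_2)\,R^{(2)}_{\pm\omega}\big).
\]
Together with \eqref{alphaF}, this proves \eqref{rep} and \eqref{sum}. In the invertible case we have $\|R_\omega^{(i)}\|^2\le C/(1+\omega^2)$, so $\cL_{il}$ is bounded. Taking the adjoint on $\HS$ amounts to replacing $\omega$ with $-\omega$, so $\cL_{il}$ is self-adjoint.

The first two relations in \eqref{blocks} give
\[
\Delta^{1/2}R_{12}\,\Delta^{1/2}=-(1+XX^*)^{-1}XX^*.
\]
Since $\Delta^{1/2}Q=0$, formula \eqref{pairing} follows from \eqref{alphaF} and Tonelli's Theorem.
\end{proof}

\section{Some properties of the pressure}
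\label{sec:3}

\subsection{Reflection positivity}

For $\Delta\in\HS$ and $\omega\ne0$ we define the Fredholm determinant
\[
d_\omega(\Delta)=\det\big(1+G_\omega\,\Delta\,G_\omega^*\,\Delta^*\big).
\]
It is continuous on $\HS$. For $\Delta\ge0$, it is equal to $\det(1+X_\omega X_\omega^*)\ge1$.

\begin{lemma}
\label{lem:det}
Let $D_1,D_2\in\HS$ be non-negative and let $\Delta=D_1^{1/2}\,W\,D_2^{1/2}$, with $\|W\|\le1$. Then
\[
|d_\omega(\Delta)|^2\le d_\omega(D_1)\,d_\omega(D_2).
\]
In case of equality, the operators $X_i=D_i^{1/2}G_\omega D_i^{1/2}$ satisfy
\begin{equation}
\label{rigid}
X_1W=WX_2,\qquad X_1\,(1-WW^*)\,X_1^*=0,\qquad X_2^*\,(1-W^*W)\,X_2=0.
\end{equation}
\end{lemma}

\begin{proof}
By cyclicity we have $d_\omega(\Delta)=\det(1+AB^*)$, where $A=X_1W$ and $B=WX_2$. Lemma \ref{lem:A} gives
\[
|d_\omega(\Delta)|^2\le\det(1+X_1WW^*X_1^*)\,\det(1+X_2^*W^*WX_2),
\]
with equality only if $A=B$. We conclude because $Y\mapsto\det(1+Y)$ is strictly increasing on non-negative trace class operators.
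\end{proof}

\begin{prop}
\label{prop:RP}
If $\dim\cH<\infty$, then
\begin{equation}
\label{Pdet}
P(\Delta)-P(0)=\int\log\frac{|\det(H_\Delta-i\omega)|}{|\det(H_0-i\omega)|}\,d\m=\int\log|d_\omega(\Delta)|\,d\m,
\end{equation}
and
\begin{equation}
\label{RP}
2\,P(\Delta)\le P(D_1)+P(D_2),\qquad\mbox{ whenever }\Delta\prec(D_1,D_2).
\end{equation}
In any dimension, if $\Delta\prec(D,D)$ then
\begin{equation}
\label{fatou}
P(D)-P(\Delta)\ge\int\log\frac{d_\omega(D)}{|d_\omega(\Delta)|}\,d\m,
\end{equation}
and the integrand is non-negative.
\end{prop}

\begin{proof}
Let $\dim\cH<\infty$. The eigenvalues $E_r$ of $H_\Delta$ sum to zero. By evaluating \eqref{pressure} at a Gibbs state, we thus find that $P(\Delta)$ is equal to $\sum_rT\log\cosh(E_r/2T)$, up to a constant independent of $\Delta$. Then \eqref{matsubara} gives the first identity in \eqref{Pdet}, and the second one is Schur's formula for block determinants. Inequality \eqref{RP} now follows from Lemma \ref{lem:det}.

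In general, let $P_n$ be the pressure of the problem on $\cH_n$. By Lemma \ref{lem:compact} {\it (iii)}, we have $P_n(\Pi_nY\Pi_n)\to P(Y)$ for every $Y\in\HS$. By \eqref{Pdet},
\[
P_n(\Pi_nD\,\Pi_n)-P_n(\Pi_n\Delta\,\Pi_n)=\int\log\frac{d_\omega(\Pi_nD\,\Pi_n)}{|d_\omega(\Pi_n\Delta\,\Pi_n)|}\,d\m.
\]
Compressions preserve the relation $\prec$, so the integrand is non-negative by Lemma \ref{lem:det}. Fatou's Lemma gives \eqref{fatou}.
\end{proof}

\begin{cor}
\label{cor:gain}
If $\Gamma$ is a solution whose gap satisfies $\Delta\ge0$ and $\Delta\neq0$, then $\cF(\Gamma)<-P(0)$.
\end{cor}

\begin{proof}
Since $0\prec(\Delta,\Delta)$, from \eqref{fatou} we get $P(\Delta)-P(0)\ge\int\Tr\log(1+X_\omega X_\omega^*)\,d\m$. The imaginary part of $X_\omega$ is $\omega\,\Delta^{1/2}(h^2+\omega^2)^{-1}\Delta^{1/2}$, hence $X_\omega\neq0$. We have $\log(1+x)>x/(1+x)$ for $x>0$, so \eqref{pairing} gives $P(\Delta)-P(0)>v(\alpha)$. We conclude by \eqref{value}.
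\end{proof}

\subsection{Hidden convexity}

We will use the following theorem of Wigner, Yanase and Lieb, see \cite{WY} and \cite[Theorem 1]{Li73}: for every square matrix $A$,
\begin{equation}
\label{WYL}
\varrho\mapsto\Tr\big(A\,\sqrt\varrho\,A^*\sqrt\varrho\big)\quad\mbox{ is concave on non-negative matrices}.
\end{equation}

\begin{thm}[Hidden convexity]
\label{thm:hc}
Let $\dim\cH<\infty$ and let $B$ be an invertible operator on $\cH$. Then the functions
\[
\varrho\mapsto P\big(B\sqrt\varrho\,B^*\big)\qquad\mbox{ and }\qquad\varrho\mapsto v\big(B\sqrt\varrho\,B^*\big)
\]
are concave on the cone of non-negative operators.
\end{thm}

\begin{proof}
For the second function, we apply \eqref{WYL} with $A=B^*K_jB$ and sum over $j$. For the first one, we observe that
\[
-\sigma_1\,(H_\Delta-i\omega)=\Delta+i\,(h\,\sigma_2+\omega\,\sigma_1),\qquad\mbox{ for }\Delta\ge0.
\]
The last term is skew-adjoint, and it stays so under congruence by $B^{-1}$. In view of \eqref{Pdet} and of the continuity of $P$, it is enough to prove that
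\[
\varrho\mapsto\log|\det(\sqrt\varrho+M)|
\]
is concave on positive definite matrices, whenever $M^*=-M$.

Let $\varrho>0$ and let $\delta$ be self-adjoint. For small $t$ we set $X(t)=\sqrt{\varrho+t\,\delta}$, and we write $X,X',X''$ for its value and derivatives at $t=0$. Let $A=(X+M)^{-1}$. Since $A^{-1}+(A^{-1})^*=2X$, we have
\[
A_0:=\frac{A+A^*}{2}=A\,X\,A^*=A^*X\,A\ge0.
\]
We compare the two functions
\[
p(t)=\log|\det(X(t)+M)|\qquad\mbox{ and }\qquad q(t)=\Tr\big(A\,X(t)\,A^*X(t)\big),
\]
where $A$ is kept fixed. Their second derivatives are
\[
p''(0)=\Tr(A_0X'')-\re\Tr(AX'AX'),\qquad \frac12\,q''(0)=\Tr(A_0X'')+\Tr(AX'A^*X').
\]
Consequently,
\[
p''(0)=\frac12\,q''(0)-2\Tr(A_0X'A_0X').
\]
We have $q''(0)\le0$ by \eqref{WYL}, and the last trace is non-negative. Thus $p''(0)\le0$.
\end{proof}

\subsection{A Picone inequality}

The two concavity properties above hold in different variables, namely $\Delta$ and $\alpha$. We will combine them through a congruence which turns the gap and the pairing of a positive solution into the same matrix. We also include a source term, by setting
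\[
\cF^J(\Gamma)=\cF(\Gamma)-2\re\langle J,\alpha\rangle.
\]

\begin{prop}
\label{prop:picone}
Let $\dim\cH<\infty$ and let $J_1,J_2$ be positive definite. There exist states $\Gamma_1,\Gamma_2$ with positive definite pairings such that
\[
\cF^J(\Gamma)\ge\frac12\,\Big(\cF^{J_1}(\Gamma_1)+\cF^{J_2}(\Gamma_2)\Big),
\]
for every state $\Gamma$ and every $J\prec(J_1,J_2)$.
\end{prop}

\begin{proof}
We divide the proof into three parts.
\vskip.2cm\noindent
{\bf Part 1: the states $\Gamma_i$.} If $0\le\beta\le1$, then $\cV\beta+J_i$ is positive definite. By Lemma \ref{lem:resolvent}, the operator $H_{\cV\beta+J_i}$ is invertible and the pairing of its Gibbs state is positive definite. This pairing has norm at most $1$ and depends continuously on $\beta$. By Brouwer's Theorem, there is a state $\Gamma_i$ with pairing $\alpha_i>0$ which is the Gibbs state of $H_{\Delta_i}$, where
\[
\Delta_i=\cV\alpha_i+J_i.
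\]
Since $\cF_0(\Gamma_i)=2\,\langle\Delta_i,\alpha_i\rangle-P(\Delta_i)$, we have
\begin{equation}
\label{valueJ}
\cF^{J_i}(\Gamma_i)=\langle\Delta_i,\alpha_i\rangle-\langle J_i,\alpha_i\rangle-P(\Delta_i).
\end{equation}
{\bf Part 2: two tangent inequalities.} We define
\[
\Sigma_i=\big(\Delta_i^{1/2}\alpha_i\,\Delta_i^{1/2}\big)^{1/2},\qquad B_i=\Delta_i^{-1/2}\,\Sigma_i^{1/2},\qquad C_i=(B_i^*)^{-1},
\]
so that
\[
\alpha_i=B_i\,\Sigma_i\,B_i^*,\qquad\Delta_i=C_i\,\Sigma_i\,C_i^*,\qquad\langle\Delta_i,\alpha_i\rangle=\Tr\Sigma_i^2.
\]
By differentiating $(\sqrt\varrho)^2=\varrho$, we see that the differential of $\varrho\mapsto2\Tr(\Sigma_i\sqrt\varrho)$ at $\varrho=\Sigma_i^2$ is $\delta\mapsto\Tr\delta$.

If we use $\Gamma_i$ as a competitor in \eqref{pressure}, we get
\[
P\big(C_i\sqrt\varrho\,C_i^*\big)\ge P(\Delta_i)+2\Tr(\Sigma_i\sqrt\varrho)-2\Tr\Sigma_i^2,
\]
with equality at $\varrho=\Sigma_i^2$. The left-hand side is concave by Theorem \ref{thm:hc}, and it is touched from below at an interior point by a smooth function. Hence it lies below the tangent plane of the latter, that is
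\begin{equation}
\label{tangent1}
P\big(C_i\sqrt\varrho\,C_i^*\big)\le\Tr\varrho+P(\Delta_i)-\langle\Delta_i,\alpha_i\rangle,\qquad\mbox{ for every }\varrho\ge0.
\end{equation}
Next, we consider $g_i(\varrho)=v(\beta)+2\,\langle J_i,\beta\rangle$, where $\beta=B_i\sqrt\varrho\,B_i^*$. This is concave, by Theorem \ref{thm:hc} and the operator concavity of the square root. At $\varrho=\Sigma_i^2$ we have $\beta=\alpha_i$, and $g_i$ has the same differential as $2\,\langle\Delta_i,\beta\rangle=2\Tr(\Sigma_i\sqrt\varrho)$. Since $g_i(\Sigma_i^2)=\Tr\Sigma_i^2+\langle J_i,\alpha_i\rangle$, we obtain
\begin{equation}
\label{tangent2}
g_i(\varrho)\le\Tr\varrho+\langle J_i,\alpha_i\rangle,\qquad\mbox{ for every }\varrho\ge0.
\end{equation}
{\bf Part 3: conclusion.} Let $\Gamma$ be any state. We write its pairing as $\alpha=B_1\,a\,B_2^*$, and set
\[
\Delta=C_1\,a\,C_2^*,\qquad\varrho_1=a\,a^*,\qquad\varrho_2=a^*a.
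\]
Then $\langle\Delta,\alpha\rangle=\Tr\varrho_1=\Tr\varrho_2=\|a\|_2^2$. The polar decomposition shows that $a\prec(\sqrt{\varrho_1},\sqrt{\varrho_2})$. By congruence,
\[
\Delta\prec\big(C_1\sqrt{\varrho_1}\,C_1^*,\,C_2\sqrt{\varrho_2}\,C_2^*\big),\qquad\alpha\prec\big(B_1\sqrt{\varrho_1}\,B_1^*,\,B_2\sqrt{\varrho_2}\,B_2^*\big).
\]
From \eqref{pressure}, \eqref{RP} and \eqref{tangent1}, we infer
\[
\cF_0(\Gamma)\ge2\,\|a\|_2^2-P(\Delta)\ge\|a\|_2^2+\frac12\,\sum_{i=1}^2\Big(\langle\Delta_i,\alpha_i\rangle-P(\Delta_i)\Big).
\]
We now apply \eqref{CS} to the operators $\cV\alpha+2J$ and $\alpha$, and then use \eqref{tangent2}. This gives
\[
v(\alpha)+2\re\langle J,\alpha\rangle\le\frac12\,\sum_{i=1}^2g_i(\varrho_i)\le\|a\|_2^2+\frac12\,\sum_{i=1}^2\langle J_i,\alpha_i\rangle.
\]
The statement follows by subtracting the last two estimates and recalling \eqref{valueJ}.
\end{proof}

\section{Positive solutions}
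\label{sec:4}

The next lemma plays the role of a strong maximum principle. It does not require (A3), and we will also apply it to two copies of the system.

\begin{lemma}
\label{lem:kernel}
Let $\Delta\in\HS$ be non-negative, with $\bigcap_j\ker K_j\subset\ker\Delta$. Let $\cM\subset\cH$ be a closed subspace and set
\[
\cN=\Big\{\xi\in\cH\,:\,R_\omega(\xi\otimes\C^2)\subset\cM\otimes\C^2\ \mbox{ for $\m$-a.e. }\omega\Big\}.
\]
Then $\cN\subset\cM$. If $K_j\,\cM\subset\cN$ for every $j$, then $\cN$ reduces $h$, $\Delta$ and every $K_j$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the space of vectors $\Xi$ such that $R_\omega\Xi\in\cM\otimes\C^2$ for $\m$-a.e. $\omega$. We apply Remark \ref{rem:blaschke} to the spectral measures of $H_\Delta$. It shows that $\Xi\in\mathcal{C}$ if and only if $g(H_\Delta)\,\Xi\in\cM\otimes\C^2$ for every bounded Borel function $g$. Thus $\mathcal{C}$ is closed, reduces $H_\Delta$ and is contained in $\cM\otimes\C^2$. Since
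\[
\cN=\{\xi\,:\,\xi\otimes\C^2\subset\mathcal{C}\},
\]
this is a closed subspace of $\cM$.

Suppose now that $K_j\,\cM\subset\cN$ for every $j$. Then $\cN$ reduces $K_j$. Moreover, $K_j$ maps $\cM\ominus\cN$ into $\cN\cap\cN^\perp=\{0\}$. Hence $\cM\ominus\cN\subset\ker\Delta$.

Let $\xi\in\cN$. We have $(R_\omega)_{21}\,\xi\in\cM$, and the last relation in \eqref{blocks} shows that $-\omega^2\,(R_\omega)_{21}\,\xi\to\Delta\xi$ as $\omega\to\infty$. Thus $\Delta\xi\in\cM$. This vector is orthogonal to $\ker\Delta\supset\cM\ominus\cN$, so it belongs to $\cN$. We have proved that $\Delta\,\cM\subset\cN$. In particular, $\cN$ reduces $\Delta$ and
\[
\Delta\,\sigma_1\,\mathcal{C}\subset\cN\otimes\C^2\subset\mathcal{C}.
\]
Therefore $\mathcal{C}$ reduces $H_0=H_\Delta+\Delta\,\sigma_1$. For $\xi\in\cN$ and $t\in\R$, both
\[
(e^{ith}\xi,0)=e^{itH_0}(\xi,0)\qquad\mbox{ and }\qquad(0,e^{ith}\xi)=e^{-itH_0}(0,\xi)
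\]
then lie in $\mathcal{C}$. This means that $e^{ith}\xi\in\cN$, i.e. $\cN$ reduces $h$.
\end{proof}

\begin{prop}
\label{prop:injective}
Let $\Gamma$ be a positive solution, with gap $\Delta$. Then $\Delta\ne0$, the pairing $\alpha$ is injective and $H_\Delta$ is invertible. Moreover, no nonzero closed subspace of $\ker\Delta$ reduces $h$.
\end{prop}

\begin{proof}
Since $\langle\xi,\Delta\xi\rangle=\sum_j\langle K_j\xi,\alpha\,K_j\xi\rangle$, we have $\Delta\ge0$ and
\begin{equation}
\label{Kker}
\bigcap_j\ker K_j\subset\ker\Delta,\qquad K_j\,(\ker\Delta)\subset\ker\alpha.
\end{equation}
Suppose that $\Delta=0$. Then \eqref{rep} gives $\ran\alpha\subset\ker h$, while \eqref{Kker} gives $K_j\,\alpha=0$ for every $j$. By (A3), the nonzero space $\overline{\ran\alpha}$ is the whole $\cH$. Thus all the $K_j$ vanish, which is excluded.

We now apply Lemma \ref{lem:kernel} with $\cM=\ker\Delta\neq\cH$. Both terms on the right-hand side of \eqref{rep} are non-negative, hence $\ker\alpha\subset\cN$. By \eqref{Kker}, the lemma shows that $\cN$ reduces $h$ and every $K_j$. Since $\cN\subset\cM$, we get $\cN=\{0\}$ from (A3). So $\alpha$ is injective.

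If a closed subspace $\cN'\subset\ker\Delta$ reduces $h$, then $\cN'\otimes\C^2$ reduces $H_\Delta$. Thus $\cN'\subset\cN=\{0\}$. This applies to $\cN'=\ker h\cap\ker\Delta$, so $H_\Delta$ is invertible by Lemma \ref{lem:resolvent}.
\end{proof}

\begin{thm}[Uniqueness of positive solutions]
\label{thm:positive}
Assume {\rm (A1)--(A3)} and let $T\ge0$. Then there is at most one positive solution.
\end{thm}

\begin{proof}
Let $\Gamma_1,\Gamma_2$ be positive solutions, with pairings $\alpha_i$ and gaps $\Delta_i$. By Proposition \ref{prop:injective}, the operators $\cL_{il}$ of Lemma \ref{lem:resolvent} are defined. We consider
\[
\mathcal{Z}=\big\{Z\in\HS\,:\,Z\prec(\alpha_1,\alpha_2)\big\}.
\]
This set is convex, closed and bounded, hence weakly compact.
\vskip.2cm\noindent
{\bf Part 1: a fixed point.} For $k'>k$, the map $\cV_{k'}-\cV_k$ preserves $\prec$. By \eqref{CS},
\[
2\,\|(\cV_{k'}-\cV_k)Z\|_2^2\le\sum_{i=1}^2\|(\cV_{k'}-\cV_k)\,\alpha_i\|_2^2,\qquad\mbox{ for }Z\in\mathcal{Z}.
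\]
Thus $\cV_k$ converges uniformly on $\mathcal{Z}$. In particular, $\cV$ is defined and weakly continuous there. For $Z\in\mathcal{Z}$, we introduce the non-negative operators on $\cH\oplus\cH$
\[
\mathbf{Z}=\begin{pmatrix}\alpha_1&Z\\Z^*&\alpha_2\end{pmatrix},\qquad\mathbf{Y}=\sum_j\mathbf{K}_j\,\mathbf{Z}\,\mathbf{K}_j=\begin{pmatrix}\Delta_1&\cV Z\\(\cV Z)^*&\Delta_2\end{pmatrix},
\]
where $\mathbf{K}_j=K_j\oplus K_j$. We regard $\cH\oplus\cH$ as the one-particle space of a doubled system, with $\mathbf{h}=h\oplus h$ and $\boldsymbol{\Delta}=\Delta_1\oplus\Delta_2$. Its resolvent is $\mathbf{R}_\omega=R^{(1)}_\omega\oplus R^{(2)}_\omega$. By \eqref{sum} with $i=l$, we have
\begin{equation}
\label{double}
\frac12\int\tau\big(\mathbf{R}_\omega^*\,\mathbf{Y}\,\mathbf{R}_\omega\big)\,d\m=\begin{pmatrix}\alpha_1&\Psi Z\\(\Psi Z)^*&\alpha_2\end{pmatrix},\qquad\mbox{ where }\Psi Z:=\cL_{12}\,\cV Z.
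\end{equation}
The left-hand side is non-negative, so $\Psi$ maps $\mathcal{Z}$ into itself. By \eqref{sum} and the symmetry of $\cL_{12}$ and $\cV$, we also have
\[
\langle\Delta_1+\Delta_2,\Psi Z\rangle=\langle\alpha_1+\alpha_2,\cV Z\rangle=\langle\Delta_1+\Delta_2,Z\rangle.
\]
Hence $\Psi$ preserves the set of maximizers in $\mathcal{Z}$ of
\[
\ell(Z)=\re\langle\Delta_1+\Delta_2,Z\rangle.
\]
This set is non-empty, convex and weakly compact, and $\Psi$ is affine and weakly continuous. By the Markov-Kakutani Theorem, there is a maximizer $Z$ with $\Psi Z=Z$. We fix it from now on.
\vskip.2cm\noindent
{\bf Part 2: the operator $\mathbf{Z}$ has a kernel.} We write $Z=\alpha_1^{1/2}\,W\,\alpha_2^{1/2}$ with $\|W\|\le1$. Then
\[
\ell(Z)=\re\Tr(B^*W),\qquad\mbox{ where }B=\alpha_1^{1/2}\,(\Delta_1+\Delta_2)\,\alpha_2^{1/2}.
\]
The operator $B$ is trace class by H\"older's inequality, and $B\neq0$ by Proposition \ref{prop:injective}. Let $B\psi_r=s_r\,\phi_r$ and $B^*\phi_r=s_r\,\psi_r$, with $s_r>0$, be its singular value decomposition. We have
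\[
\ell(Z)=\sum_rs_r\re\langle\phi_r,W\psi_r\rangle,
\]
and the maximum over all contractions is $\sum_rs_r$. Therefore $W\psi_1=\phi_1$ and $W^*\phi_1=\psi_1$. Since $\phi_1\in\ran B$ and $\psi_1\in\ran B^*$, there are nonzero vectors $\xi,\eta$ with $\phi_1=\alpha_1^{1/2}\xi$ and $\psi_1=\alpha_2^{1/2}\eta$. We obtain
\[
\mathbf{Z}\begin{pmatrix}\xi\\-\eta\end{pmatrix}=\begin{pmatrix}\alpha_1^{1/2}\,(\phi_1-W\psi_1)\\ \alpha_2^{1/2}\,(W^*\phi_1-\psi_1)\end{pmatrix}=0.
\]
{\bf Part 3: conclusion.} We apply Lemma \ref{lem:kernel} to the doubled system, with $\cM=\ker\mathbf{Y}$. The hypothesis on $\boldsymbol{\Delta}$ holds by \eqref{Kker}. The right-hand side of \eqref{double} is $\mathbf{Z}$, which shows that $\cN=\ker\mathbf{Z}$. The definition of $\mathbf{Y}$ gives $\mathbf{K}_j\,\cM\subset\cN$. Thus $\cN$ reduces $\mathbf{h}$, $\boldsymbol{\Delta}$ and every $\mathbf{K}_j$.

The four blocks of the projection onto $\cN$ then commute with $h$ and every $K_j$. By (A3) they are scalars. Hence $\cN=\cH\otimes L$ for a subspace $L\subset\C^2$, and $L\ne\{0\}$ by Part 2. Since $\alpha_1$ and $\alpha_2$ are injective, $L$ contains neither $(1,0)$ nor $(0,1)$. It follows that
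\[
\cN=\{(\zeta,c\,\zeta)\,:\,\zeta\in\cH\},\qquad\mbox{ for some }c\ne0.
\]
The invariance of this space under $\Delta_1\oplus\Delta_2$ means that $\Delta_1=\Delta_2$. Since $H_{\Delta_1}$ is invertible, it has only one Gibbs state. Thus $\Gamma_1=\Gamma_2$.
\end{proof}

\section{Comparison principle and uniqueness of minimizers}
\label{sec:5}

\begin{thm}[Comparison principle]
\label{thm:comparison}
Assume {\rm (A1)--(A3)} and let $T\ge0$. Then $\cF$ has a minimizer with non-negative pairing, and all such minimizers have the same pairing $\alpha_*$. The pairing $\alpha$ of an arbitrary minimizer satisfies $\alpha\prec(\alpha_*,\alpha_*)$, that is
\begin{equation}
\label{domination}
2\re\langle\xi,\alpha\,\eta\rangle\le\langle\xi,\alpha_*\xi\rangle+\langle\eta,\alpha_*\eta\rangle,\qquad\mbox{ for every }\xi,\eta\in\cH.
\end{equation}
\end{thm}

\begin{proof}
We start with the uniqueness of $\alpha_*$. A minimizer with nonzero pairing $\alpha\ge0$ is a positive solution. There is at most one of these by Theorem \ref{thm:positive}, and its energy is smaller than $-P(0)$ by Proposition \ref{prop:injective} and Corollary \ref{cor:gain}. A minimizer with $\alpha=0$ has energy $-P(0)$, by \eqref{value}. So the two kinds cannot coexist.

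Let now $\Gamma$ be any minimizer and let $E=\cF(\Gamma)$. By Lemma \ref{lem:compact}, the numbers
\[
\delta_n=\cF(\Gamma^{(n)})-E\ge0\qquad\mbox{ and }\qquad\varepsilon_n=\sqrt{\delta_n}+\frac1n
\]
tend to $0$, and so does $\delta_n/\varepsilon_n$. We fix $n_0$ and $\xi,\eta\in\cH_{n_0}$. For $n\ge n_0$ we set
\[
J=\langle\eta,\cdot\rangle\,\xi,\qquad J_{1,n}=\langle\xi,\cdot\rangle\,\xi+\frac{\Pi_n}{n},\qquad J_{2,n}=\langle\eta,\cdot\rangle\,\eta+\frac{\Pi_n}{n}.
\]
We have $J\prec(J_{1,n},J_{2,n})$ and $\|\Pi_n/n\|_2\to0$. We apply Proposition \ref{prop:picone} on $\cH_n$, with these sources multiplied by $\varepsilon_n$, to the state $\Gamma^{(n)}$. We get states $\Gamma_{i,n}$ with pairings $\alpha_{i,n}\ge0$, such that
\begin{equation}
\label{approx}
\frac12\,\sum_{i=1}^2\big(\cF(\Gamma_{i,n})-E\big)+2\,\varepsilon_n\re\langle\xi,\alpha\,\eta\rangle\le\delta_n+\varepsilon_n\sum_{i=1}^2\langle J_{i,n},\alpha_{i,n}\rangle.
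\end{equation}
We recall that $\cF\ge\cE/2-C$ and $\|\alpha_{i,n}\|_2^2\le\cE(\Gamma_{i,n})$. Thus \eqref{approx} first shows that $\cE(\Gamma_{i,n})$ is bounded, and then that $\cF(\Gamma_{i,n})\to E$. By Lemma \ref{lem:compact}, along a subsequence both $\Gamma_{1,n}$ and $\Gamma_{2,n}$ converge to minimizers with non-negative pairing. Hence such minimizers exist, and $\alpha_{i,n}\to\alpha_*$ in $\HS$.

Finally, we drop the first sum in \eqref{approx}, which is non-negative. We divide by $\varepsilon_n$ and pass to the limit. This gives \eqref{domination} for $\xi,\eta\in\cH_{n_0}$, and the general case follows by density.
\end{proof}

We can now prove the main result.

\begin{thm}[Uniqueness of minimizers]
\label{thm:main}
Assume {\rm (A1)--(A3)} and let $T\ge0$. Then one of the following holds:
\begin{enumerate}
\item[{\it (i)}] there is no positive solution. In this case $H_0$ has only one Gibbs state, and this is the only minimizer of $\cF$;
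\vskip.1cm
\item[{\it (ii)}] there is exactly one positive solution $\Gamma_*$. In this case its two density matrices are equal to the same operator $\gamma_*$, and the minimizers of $\cF$ are exactly the states
\[
\begin{pmatrix}\gamma_*&e^{i\vartheta}\,\alpha_*\\ e^{-i\vartheta}\,\alpha_*&1-\gamma_*\end{pmatrix},\qquad\vartheta\in\R.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma_*$ be a minimizer with pairing $\alpha_*\ge0$, as in Theorem \ref{thm:comparison}. We set $\Delta_*=\cV\alpha_*$ and $E=\min\cF$.

Suppose first that $\alpha_*=0$. Then $E=-P(0)$, so there is no positive solution, by Proposition \ref{prop:injective} and Corollary \ref{cor:gain}. By \eqref{domination}, every minimizer has zero pairing and is thus a Gibbs state of $H_0$. This state is unique, unless $T=0$ and the projection $Q$ onto $\ker h$ is nonzero. In that case, the state with
\[
\gamma_1=\gamma_2=1_{(-\infty,0)}(h)+\frac Q2,\qquad\alpha=\frac Q2,
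\]
would have energy $-P(0)-v(Q)/4\le E$. It would be a minimizer with nonzero pairing, which is impossible. Thus {\it (i)} holds.

From now on we suppose that $\alpha_*\ne0$. Then $\Gamma_*$ is the unique positive solution, and $H_{\Delta_*}$ is invertible. From $\sigma_2H_{\Delta_*}\sigma_2=-H_{\Delta_*}$ we get $\sigma_2\Gamma_*\sigma_2=1-\Gamma_*$, so the two density matrices coincide. The states in {\it (ii)} all have energy $E$. Let $\Gamma$ be an arbitrary minimizer, with pairing $\alpha$ and gap $\Delta$. We have to show that it is one of them.
\vskip.2cm\noindent
{\bf Part 1: we have $P(\Delta)\ge P(\Delta_*)$.} For $0<\varepsilon<1$, the interaction $(1-\varepsilon)\,\cV$ satisfies our assumptions. By Theorem \ref{thm:comparison}, the functional $\cF+\varepsilon\,v$ has a minimizer $\Gamma_\varepsilon$ with pairing $\alpha_\varepsilon\ge0$. Then $v(\alpha_\varepsilon)\ge0$ and
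\[
E+\varepsilon\,v(\alpha_\varepsilon)\le\cF(\Gamma_\varepsilon)+\varepsilon\,v(\alpha_\varepsilon)\le E+\varepsilon\,v(\alpha).
\]
Hence $v(\alpha_\varepsilon)\le v(\alpha)$, and $\cF(\Gamma_\varepsilon)\to E$ as $\varepsilon\to0$. By Lemma \ref{lem:compact}, a subsequence converges to a minimizer with non-negative pairing, which must be $\alpha_*$. We get $v(\alpha_*)\le v(\alpha)$. By \eqref{value},
\[
P(\Delta)=v(\alpha)-E\ge v(\alpha_*)-E=P(\Delta_*).
\]
{\bf Part 2: the two gaps differ by a unitary operator.} By Theorem \ref{thm:comparison}, we have $\Delta\prec(\Delta_*,\Delta_*)$. We write $\Delta=\Delta_*^{1/2}\,W\,\Delta_*^{1/2}$, where $W$ is a contraction on $\mathcal{R}=\overline{\ran\Delta_*}$, extended by zero. Part 1 and \eqref{fatou} show that equality holds in Lemma \ref{lem:det} for $\m$-a.e. $\omega$. Thus \eqref{rigid} holds with
\[
X_1=X_2=X_\omega=\Delta_*^{1/2}\,G_\omega\,\Delta_*^{1/2}.
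\]
As $\omega\to\infty$, we have $-i\omega\,X_\omega\to\Delta_*$ in $\HS$. Passing to the limit in \eqref{rigid}, we find that $W$ commutes with $\Delta_*$ and is unitary on $\mathcal{R}$. The relation $X_\omega W=WX_\omega$ now becomes
\[
\langle W\xi,G_\omega W\eta\rangle=\langle\xi,G_\omega\,\eta\rangle,\qquad\mbox{ for }\xi,\eta\in\mathcal{R}\mbox{ and $\m$-a.e. }\omega.
\]
By Remark \ref{rem:blaschke}, the same identity holds with $g(h)$ in place of $G_\omega$, for every bounded Borel function $g$. Consequently, the map defined on finite sums by
\[
\sum_rg_r(h)\,\xi_r\mapsto\sum_rg_r(h)\,W\xi_r,\qquad\xi_r\in\mathcal{R},
\]
is a well-defined isometry of the space of these sums onto itself. The orthogonal complement of this space reduces $h$ and lies in $\ker\Delta_*$. By Proposition \ref{prop:injective}, it is trivial. We have thus extended $W|_\mathcal{R}$ to a unitary operator on $\cH$, which we still denote by $W$. It commutes with $h$ by construction. It preserves $\mathcal{R}$ and $\mathcal{R}^\perp$, so it also commutes with $\Delta_*$, and
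\[
\Delta=W\Delta_*.
\]
{\bf Part 3: the unitary operator is a phase.} Let $\mathsf{U}=W\oplus1$. By Part 2, we have $H_\Delta=\mathsf{U}\,H_{\Delta_*}\mathsf{U}^*$. This operator is invertible, so that
\[
\Gamma=\mathsf{U}\,\Gamma_*\,\mathsf{U}^*,\qquad\alpha=W\alpha_*.
\]
Moreover, $W\oplus W$ commutes with $H_{\Delta_*}$, hence $W\alpha_*W^*=\alpha_*$. We set $D_j=K_jW-WK_j$ and compute
\[
\begin{split}
\sum_jD_j\,\alpha_*\,D_j^*&=\cV(W\alpha_*W^*)-(\cV\alpha)\,W^*-W\,(\cV\alpha)^*+W\,(\cV\alpha_*)\,W^*\\
&=2\,\Delta_*-\Delta\,W^*-W\Delta^*=0.
\end{split}
\]
Each term of the sum is non-negative and $\alpha_*$ is injective. Thus $D_j=0$ for every $j$. Since $W$ also commutes with $h$, assumption (A3) gives $W=e^{i\vartheta}$. So $\Gamma$ has the form stated in {\it (ii)}.
\end{proof}

\section{Applications to equilibrium states}
\label{sec:6}

We keep assuming (A1)--(A3). In both cases of Theorem \ref{thm:main} there is exactly one minimizer with non-negative pairing. We denote it by $\Gamma_*$, and its blocks by $\gamma_*$ and $\alpha_*$.

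\subsection{Symmetries}

\begin{cor}
\label{cor:symmetry}
Let $O$ be a unitary or antiunitary operator which commutes with $h$ and satisfies $\cV(OXO^{-1})=O\,(\cV X)\,O^{-1}$ whenever $\Lambda^{1/2}X\in\HS$. Then $O$ commutes with $\gamma_*$ and $\alpha_*$.
\end{cor}

\begin{proof}
Conjugation by $O\oplus O$ preserves $\cF$ and the non-negativity of the pairing. Hence it fixes $\Gamma_*$.
\end{proof}

For example, in a radial trap with a radial attraction, every minimizer is invariant under rotations. For a crystal on a torus made of any number of unit cells, every minimizer has the periodicity of a single cell. Thus pair density waves do not occur.

\begin{rem}[The singlet functional]
\label{rem:standard}
In \cite{FHSS,HS16}, the functional \eqref{BCS} is considered only on states with $\gamma_2=\overline{\gamma_1}$ and $\alpha(x,y)=\alpha(y,x)$. For real $h$ this restriction is twice the functional of \cite{HS16}, with interaction potential $-V/2$. If $h$ and $V$ are real, we can take for $O$ the complex conjugation. Then $\gamma_*$ and $\alpha_*$ have real symmetric kernels, and all the minimizers in Theorem \ref{thm:main} belong to the restricted class. Hence the theorem holds for the singlet functional, too.
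\end{rem}

\subsection{Absence of first order transitions}

We now let the parameters vary. For $(T,\mu,\lambda)\in[0,\infty)\times\R\times(0,\infty)$, we replace $h$ with $h-\mu$ and $\cV$ with $\lambda\,\cV$. The assumptions are preserved, and the functional becomes
\[
\cF_{T,\mu,\lambda}(\Gamma)=\Tr\big[h\,(\gamma_1+\gamma_2)\big]-T\,S(\Gamma)-\mu\,N(\Gamma)-\lambda\,v(\alpha).
\]

\begin{cor}
\label{cor:continuity}
The state $\Gamma_*$ depends continuously on $(T,\mu,\lambda)$ in the Hilbert-Schmidt distance, and so do $S(\Gamma_*)$, $N(\Gamma_*)$ and $v(\alpha_*)$. The free energy $\min\cF_{T,\mu,\lambda}$ is of class $C^1$ in the region $T>0$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:compact} {\it (i)}, the quantity $\cE(\Gamma_*)$ is locally bounded in the parameters. Take a convergent sequence of parameters. By Lemma \ref{lem:compact} {\it (ii)}, the corresponding states have limit points, and each of them is a minimizer of the limit functional with non-negative pairing. This minimizer is unique, so the whole sequence converges, together with $S$, $N$ and $v$.

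The free energy is a minimum of affine functions of $(T,\mu,\lambda)$. Hence it is concave, and $-(S(\Gamma_*),N(\Gamma_*),v(\alpha_*))$ is a supergradient. A concave function with a continuous selection of supergradients on an open set is of class $C^1$.
\end{proof}

\begin{cor}[Prescribed number of particles]
\label{cor:canonical}
Let $0<N_0<2\dim\cH$. Then $\cF$ has a minimizer among the states with $N(\Gamma)=N_0$, and this is unique up to the phase of the pairing.
\end{cor}

\begin{proof}
Let $N_\mu$ be the number of particles of the minimizers of $\cF-\mu\,N$. For every state $\Gamma'$, we have
\[
\mu\,\big(N(\Gamma')-N_\mu\big)\le\cF(\Gamma')-\min\cF.
\]
By choosing $N(\Gamma')=0$, we see that $N_\mu<N_0$ for $-\mu$ large. By choosing $N(\Gamma')>N_0$, we see that $N_\mu>N_0$ for $\mu$ large. By Corollary \ref{cor:continuity}, there is $\mu$ with $N_\mu=N_0$. The constrained minimizers of $\cF$ are then exactly the minimizers of $\cF-\mu\,N$, and Theorem \ref{thm:main} applies.
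\end{proof}

\appendix

\section{A Cauchy-Schwarz inequality for determinants}

The following inequality is classical. We include a proof, since we need the equality case in infinite dimension.

\begin{lemma}
\label{lem:A}
For every $A,B\in\HS$ we have
\[
|\det(1+AB^*)|^2\le\det(1+AA^*)\,\det(1+BB^*),
\]
with equality only if $A=B$.
\end{lemma}

\begin{proof}
The map
\[
U_A\,\xi=\Big((1+AA^*)^{-1/2}\xi,\ A^*(1+AA^*)^{-1/2}\xi\Big)
\]
is an isometry from $\cH$ onto the graph of $A^*$. Hence
\[
C=U_A^*\,U_B=(1+AA^*)^{-1/2}\,(1+AB^*)\,(1+BB^*)^{-1/2}
\]
is a contraction, and $C-1$ is trace class. The desired inequality is $\det(C^*C)\le1$. Equality forces $C^*C=1$, and thus $\ran U_B\subset\ran U_A$. This inclusion between graphs gives $A^*=B^*$.
\end{proof}

\section{The concrete models}

\begin{prop}
\label{prop:examples}
Let $\cH=L^2(\Omega)$ and $h=-\nabla^2+U-\mu$, with $U$ real and locally bounded. Suppose that $\Omega$ is a flat torus, or that $\Omega\subset\R^d$ is open and connected, with Dirichlet conditions and $U(x)\ge c\,|x|^b-C$ for some $b,c,C>0$. Let $\Omega_0\subset\Omega$ be a non-empty open set and let
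\[
(\cV\alpha)(x,y)=1_{\Omega_0}(x)\,V(x-y)\,1_{\Omega_0}(y)\,\alpha(x,y).
\]
Then {\rm (A1)--(A3)} hold in each of the following cases:
\begin{enumerate}
\item[{\it (a)}] $V$ is a real continuous positive definite function, with $V(x)<V(0)$ for $x\ne0$;
\vskip.1cm
\item[{\it (b)}] $\Omega\subset\R^3$ and $V(x)=\lambda\,e^{-a\,|x|}/|x|$, with $a\ge0$ and $\lambda>0$.
\end{enumerate}
They also hold if $\cH=\ell^2(\mathcal{G})$ for a finite set $\mathcal{G}$, the nonzero entries of the Hermitian matrix $h$ define a connected graph, and $V(x,y)=\lambda_x\,\delta_{xy}$ with every $\lambda_x>0$.
\end{prop}

For bounded $\Omega$, the condition on $U$ only asks for a lower bound. On $\R^d$, case {\it (a)} contains every real $V\not\equiv0$ with $0\le\widehat V\in L^1(\R^d)$.

\begin{proof}
Assumption (A1) is a standard consequence of the Golden-Thompson inequality.

In case {\it (a)}, let $\{k_j\}$ be an orthonormal basis of the real reproducing kernel Hilbert space of $V(x-y)$, which is separable. Then
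\[
V(x-y)=\sum_jk_j(x)\,k_j(y),\qquad\sum_jk_j(x)^2=V(0).
\]
We let $K_j$ be the multiplication by $1_{\Omega_0}\,k_j$. The partial sums above are bounded by $V(0)$, so (A2) follows by dominated convergence.

In case {\it (b)}, we write
\[
\frac{e^{-a\,|x|}}{|x|}=\sum_{k=1}^\infty\int_{k-1}^ke^{-t\,|x|^2}\,\frac{e^{-a^2/(4t)}}{\sqrt{\pi\,t}}\,dt.
\]
Each term is positive and of type {\it (a)}. We let $I_k$ index the operators associated with the first $k$ terms. Hardy's inequality in the variable $x$ gives
\[
\iint\frac{|X(x,y)|^2}{|x-y|^2}\,dx\,dy\le4\iint|\nabla_xX(x,y)|^2\,dx\,dy\le C\,\|\Lambda^{1/2}X\|_2^2.
\]
Then (A2) follows, again by dominated convergence.

We check (A3) in both cases. Let $Q$ be a projection commuting with $h$ and every $K_j$. The operator $\sum_{j\in I_1}K_j^2$ is a positive multiple of $1_{\Omega_0}$, so $Q$ commutes with $1_{\Omega_0}$. The functions $k_j$ separate points, since in case {\it (a)}
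\[
\sum_j\big(k_j(x)-k_j(y)\big)^2=2\,\big(V(0)-V(x-y)\big)>0,\qquad\mbox{ for }x\ne y,
\]
and case {\it (b)} contains a family of type {\it (a)}. Thus they generate the maximal abelian algebra $L^\infty(\Omega_0)$, and $Q\,1_{\Omega_0}=1_A$ for a measurable set $A\subset\Omega_0$. We then have
\[
1_{\Omega_0\setminus A}\,e^{-h}\,1_A=1_{\Omega_0}\,(1-Q)\,e^{-h}\,Q\,1_{\Omega_0}=0.
\]
The heat kernel is strictly positive, because $\Omega$ is connected. Hence one of $A$ and $\Omega_0\setminus A$ is negligible. Up to replacing $Q$ with $1-Q$, we may suppose that $1_{\Omega_0}\,Q=0$. If $Q\ne0$, its range contains an eigenfunction of $h$ which vanishes on the open set $\Omega_0$. This contradicts the unique continuation principle, so $Q=0$.

In the discrete case, we take for $K_x$ the projection onto the site $x$, multiplied by $\sqrt{\lambda_x}$. A projection commuting with all of them is the indicator function of a subset of $\mathcal{G}$. If it also commutes with $h$, then this subset is empty or equal to $\mathcal{G}$, by connectedness.
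\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} V. Bach, E. H. Lieb, J. P. Solovej, Generalized Hartree-Fock theory and the Hubbard model, J. Stat. Phys., {\bf 76} (1994), 3--89.

\bibitem{BCS} J. Bardeen, L. N. Cooper, J. R. Schrieffer, Theory of superconductivity, Phys. Rev., {\bf 108} (1957), 1175--1204.

\bibitem{BBL} R. Benguria, H. Brezis, E. H. Lieb, The Thomas-Fermi-von Weizs\"acker theory of atoms and molecules, Comm. Math. Phys., {\bf 79} (1981), 167--180.

\bibitem{BF} L. Brasco, G. Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, Kodai Math. J., {\bf 37} (2014), 769--799.

\bibitem{BPZ} L. Brasco, F. Prinari, A. C. Zagati, A comparison principle for the Lane-Emden equation and applications to geometric estimates, Nonlinear Anal., {\bf 220} (2022), 112847.

\bibitem{dG} P. G. de Gennes, {\it Superconductivity of Metals and Alloys}, Benjamin, New York, 1966.

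\bibitem{DGHL} A. Deuchert, A. Geisinger, C. Hainzl, M. Loss, Persistence of translational symmetry in the BCS model with radial pair interaction, Ann. Henri Poincar\'e, {\bf 19} (2018), 1507--1527.

\bibitem{Ep} H. Epstein, Remarks on two theorems of E. Lieb, Comm. Math. Phys., {\bf 31} (1973), 317--325.

\bibitem{EH} D. E. Evans, R. H{\o}egh-Krohn, Spectral properties of positive maps on $C^*$-algebras, J. London Math. Soc. (2), {\bf 17} (1978), 345--355.

\bibitem{FHO} R. L. Frank, C. Hainzl, D. H. Ou Yang, From Bogoliubov-de Gennes to Ginzburg-Landau: critical points near $T_{\rm c}$ in the non-magnetic case, preprint (2026), arXiv:2605.26008.

\bibitem{FHSS} R. L. Frank, C. Hainzl, R. Seiringer, J. P. Solovej, Microscopic derivation of Ginzburg-Landau theory, J. Amer. Math. Soc., {\bf 25} (2012), 667--713.

\bibitem{FLSS} R. L. Frank, E. H. Lieb, R. Seiringer, H. Siedentop, M\"uller's exchange-correlation energy in density-matrix-functional theory, Phys. Rev. A, {\bf 76} (2007), 052517.

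\bibitem{HBFO} A. Haim, E. Berg, K. Flensberg, Y. Oreg, No-go theorem for a time-reversal invariant topological phase in noninteracting systems coupled to conventional superconductors, arXiv:1605.07179.

\bibitem{HHSS} C. Hainzl, E. Hamza, R. Seiringer, J. P. Solovej, The BCS functional for general pair interactions, Comm. Math. Phys., {\bf 281} (2008), 349--367.

\bibitem{HRS} C. Hainzl, B. Roos, R. Seiringer, Boundary superconductivity in the BCS model, arXiv:2201.08090.

\bibitem{HS08} C. Hainzl, R. Seiringer, Critical temperature and energy gap for the BCS equation, Phys. Rev. B, {\bf 77} (2008), 184517.

\bibitem{HS16} C. Hainzl, R. Seiringer, The Bardeen-Cooper-Schrieffer functional of superconductivity and its mathematical properties, J. Math. Phys., {\bf 57} (2016), 021101.

\bibitem{HL} J. Henheik, A. B. Lauritsen, Universal behavior of the BCS energy gap, arXiv:2312.11310.

\bibitem{Hi} F. Hiai, Concavity of certain matrix trace and norm functions. II, Linear Algebra Appl., {\bf 496} (2016), 193--220.

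\bibitem{Li73} E. H. Lieb, Convex trace functions and the Wigner-Yanase-Dyson conjecture, Adv. Math., {\bf 11} (1973), 267--288.

\bibitem{Li89} E. H. Lieb, Two theorems on the Hubbard model, Phys. Rev. Lett., {\bf 62} (1989), 1201--1204.

\bibitem{Re} D. Rens, Hidden convexity of the Eliashberg condensation energy: existence, uniqueness and continuity of the superconducting state, preprint (2026), arXiv:2611.21773.

\bibitem{RS} B. Roos, R. Seiringer, BCS critical temperature on half-spaces, arXiv:2306.05824.

\bibitem{Sc} M. S. Scheurer, Mechanism, time-reversal symmetry and topology of superconductivity in noncentrosymmetric systems, arXiv:1601.05459.

\bibitem{Si} B. Simon, {\it Trace Ideals and Their Applications}, second edition, American Mathematical Society, Providence, 2005.

\bibitem{WY} E. P. Wigner, M. M. Yanase, Information contents of distributions, Proc. Nat. Acad. Sci. U.S.A., {\bf 49} (1963), 910--918.

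\end{thebibliography}

\end{document}
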